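\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Toda systems with variable coefficients]{On Toda Systems of Arbitrary Rank with Variable Coefficients: Local Mass and the Weyl Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J47, 35J61, 35B44}
\keywords{Toda system, local mass, Weyl group, holonomy, Pohozaev identity, a priori estimate}

\begin{abstract}
For Toda systems with constant coefficients, the local masses at a blowup point form an orbit of the Weyl group. We determine the simple Lie algebras for which this remains true with variable coefficients.
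(i) For $A_2$ it is true for every singular source if the coefficients are bounded in $C^{1,1}$, and it is false in $C^{1,\theta}$ for $\theta<1$.
(ii) For every type other than $A_1$ and $A_2$ it is false, even with fixed $C^\infty$ coefficients and integer sources.
(iii) Without sources and with $C^1$ coefficients, it is true exactly for $A_1,\dots,A_4,B_2,B_3,C_3,D_4,G_2$.
(iv) For every type and every source it is true modulo even integers. This requires only equicontinuous coefficients and no boundary condition.
A priori estimates on compact surfaces follow for all simple Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemann surface of area one, and let $\mathbf K=(k_{ij})_{n\times n}$ be the Cartan matrix of any simple Lie algebra. We study the Toda system
\begin{equation}\label{global}
\Delta_gu_i+\sum_{j=1}^nk_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=4\pi\sum_{p\in S}\alpha_i^p(\delta_p-1),\qquad \int_Mu_i=0 .
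\end{equation}
Here $S$ is finite, $\alpha_i^p>-1$, $\rho_i>0$, and the $h_i$ are positive Lipschitz functions. The system arises from the Pl\"ucker formulas for holomorphic curves and from nonabelian Chern--Simons theory. Its degree theory and its variational theory both depend on knowing for which $\rho$ solutions can blow up.

Let $G$ be the Green function of $-\Delta_g$, and put $\tilde u_i=u_i+4\pi\sum_p\alpha_i^pG(\cdot,p)$. Lin, Wei, Yang and Zhang \cite{LWYZ} proved the following theorem in rank two, and conjectured its first assertion in higher rank.

\begin{thm}\label{thm-global}
Let $u^k$ solve \eqref{global} with $\rho^k\to\rho\in(0,\infty)^n$ and $\|\tilde u^k\|_\infty\to\infty$. Then for some $i$ a subsequence of $h_ie^{u_i^k}/\int_Mh_ie^{u_i^k}$ converges to a finite combination of Dirac masses. If all $\alpha_j^p$ are integers, then $\rho_i\in4\pi\mathbb N$ for this $i$.
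\end{thm}

Our main results concern the underlying local problem. Write $B_r=B(0,r)\subset\mathbb C$ and consider solutions of
\begin{equation}\label{local}
\Delta u_i^k+\sum_{j=1}^nk_{ij}h_j^ke^{u_j^k}=4\pi\alpha_i\delta_0\quad\text{in }B_1,\qquad\alpha_i>-1,
\end{equation}
with $h_i^k$ and $u_i^k-2\alpha_i\log|z|$ continuous on $\bar B_1$. We always assume
\begin{equation}\label{H0}
h_i^k(0)=1,\quad C^{-1}\le h_i^k\le C,\quad\{h_i^k\}\text{ is equicontinuous at }0,\quad\int_{B_1}e^{u_i^k}\le C .
\end{equation}
We often assume in addition
\begin{equation}\label{H1}
\|\nabla h_i^k\|_{L^\infty(B_1)}\le C,\qquad\operatorname{osc}_{\pa B_1}u_i^k\le C .
\end{equation}
Along a subsequence the measures $h_i^ke^{u_i^k}$ converge weakly. We denote the atom of the limit at $0$ by $2\pi\sigma_i$, and call $\sigma=(\sigma_1,\dots,\sigma_n)$ the \emph{local mass}.

Let $a_1,\dots,a_n$ be simple roots in a Euclidean space $V$, with rational inner products and $k_{ij}=\langle a_j,a_i^\vee\rangle$, where $a^\vee=2a/|a|^2$. Let $W$ be the Weyl group and $Q=\bigoplus\mathbb Za_j$. We identify $v\in V$ with its coordinates $v_i=\langle v,a_i^\vee\rangle$. Put
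$$\one=(1,\dots,1),\qquad\mu=\one+\alpha,\qquad\lambda=\lambda(\sigma)=\mu-\frac12\sum_j\sigma_ja_j ,$$
and define two finite sets $\Gamma(\mu)\subset\Lambda(\mu)$, both containing $0$, by
$$\Gamma(\mu)=\{\sigma:\lambda\in W\mu\},\qquad
\Lambda(\mu)=\{\sigma\in[0,\infty)^n:\lambda\in W\mu+Q,\ |\lambda|=|\mu|\}.$$

For the Liouville equation without source, $\sigma\in2\mathbb Z$ is the theorem of Li and Shafrir \cite{LS}. The system $A_2$ was treated by Jost, Lin and Wang \cite{JLW} without source, and by Lin, Wei and Zhang \cite{LWZ} with a source. The main theorem of \cite{LWYZ} says that in rank two, under \eqref{H1}, each $\sigma_i/2$ is an integer combination of $\mu_1,\mu_2,1$. That paper also obtains $\sigma\in\Gamma(\mu)$ if $\alpha=0$ or if $\mu_1,\mu_2,1$ are linearly independent over $\mathbb Q$. Lin, Yang and Zhong \cite{LYZ} extended the analysis to $A_n,B_n,C_n,G_2$ under $C^3$ bounds, and described the masses by the Weyl group up to even integers. Types $D_n$ and $F_4$ are the subject of \cite{DF}.

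Recently Nie \cite{N2} proved $\sigma\in\Gamma(\mu)$ for all types when $h_i^k\equiv1$ and the boundary oscillation is bounded. Every element of $\Gamma(\mu)$ occurs \cite{N1}. Variable coefficients are left open in \cite{N2}. Even for $A_2$, the recent degree formulas \cite{HWZ,LLWYZ} work with a larger list of possible masses when the source is arbitrary. We settle the question of whether Nie's theorem extends to variable coefficients.

We say that $\sigma$ is \emph{attained with coefficients $h$} if it is the local mass of a sequence with the following properties: $h^k=h$ for all $k$, \eqref{H0} holds, the oscillation on $\pa B_1$ is bounded, and every $u_i^k\to-\infty$ locally uniformly in $\bar B_1\setminus\{0\}$. We begin with what holds for all types.

\begin{thm}\label{thm-mass}
Let $\mathbf K$ and $\alpha$ be arbitrary, and assume \eqref{H0}.
\begin{enumerate}
\item[(a)] We have $\lambda\in W\mu+Q$. In particular $\sigma_i=2(N_{i0}+\sum_jN_{ij}\mu_j)$ with $N_{ij}\in\mathbb Z$.
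\item[(b)] If \eqref{H1} holds, then $\sigma\in\Lambda(\mu)$. If moreover $\mu_1,\dots,\mu_n,1$ are linearly independent over $\mathbb Q$, then $\sigma\in\Gamma(\mu)$.
\item[(c)] For integer $\alpha$, part (a) is sharp: every nonzero vector of even nonnegative integers is attained with continuous coefficients.
\end{enumerate}
\end{thm}

The next theorem is our main result.

\begin{thm}\label{thm-weyl}
\begin{enumerate}
\item[(a)] Assume \eqref{H0} and \eqref{H1}. Let $\mathbf K=A_1$, or let $\mathbf K=A_2$ and $\|h_i^k\|_{C^{1,1}(B_1)}\le C$. Then $\sigma\in\Gamma(\mu)$ for every $\alpha$. Thus for $A_2$ a nonzero local mass is one of
\begin{gather*}
(2\mu_1,0),\quad(0,2\mu_2),\quad(2\mu_1,2\mu_1+2\mu_2),\\
(2\mu_1+2\mu_2,2\mu_2),\quad(2\mu_1+2\mu_2,2\mu_1+2\mu_2).
\end{gather*}
\item[(b)] For $A_2$ and $\alpha=(3,0)$, the pair $(4,8)\notin\Gamma(\mu)$ is attained with coefficients in $\bigcap_{\theta<1}C^{1,\theta}(\bar B_1)$.
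\item[(c)] For every $\mathbf K\ne A_1,A_2$ there are integers $\alpha_i\ge0$ such that some $\sigma\notin\Gamma(\mu)$ is attained with coefficients in $C^\infty(\bar B_1)$.
\end{enumerate}
\end{thm}

In particular, the integer terms in the theorem of \cite{LWYZ} cannot be dropped, under its hypotheses, for any of $A_2,B_2,G_2$. In higher rank they appear even without a source.

\begin{thm}\label{thm-regular}
Let $\alpha=0$.
\begin{enumerate}
\item[(a)] For $A_1,A_2,A_3,A_4,B_2,B_3,C_3,D_4,G_2$, conditions \eqref{H0} and \eqref{H1} imply $\sigma\in\Gamma(\one)$.
\item[(b)] For every other type, some $\sigma\notin\Gamma(\one)$ is attained with $C^1$ coefficients.
\item[(c)] For $A_n$ with $n\ge11$, and for $B_n,C_n,D_n$ with $n\ge12$, some $\sigma\notin\Gamma(\one)$ is attained with $C^\infty$ coefficients.
\end{enumerate}
\end{thm}

Returning to \eqref{global}, put $\mu^p=\one+\alpha^p$ and
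$$\Gamma_i=\Big\{2\pi\sum_{p\in S}\sigma_i^p+4\pi m:\ \sigma^p\in\Lambda(\mu^p),\ m\in\mathbb N\cup\{0\}\Big\}.$$

\begin{thm}\label{thm-apriori}
If $\rho_i\notin\Gamma_i$ for all $i$, then all solutions of \eqref{global} satisfy $\|\tilde u\|_{L^\infty(M)}\le C$. For $\mathbf K=A_2$ and $h_i\in C^{1,1}(M)$, one may replace $\Lambda(\mu^p)$ by $\Gamma(\mu^p)$ in the definition of $\Gamma_i$, for all sources.
\end{thm}

For $C^{1,1}$ coefficients, the last statement removes the arithmetic conditions on the sources from the corresponding $A_2$ estimates in \cite{LWYZ,LLWYZ}. We do not determine exactly which elements of $\Lambda(\mu)\setminus\Gamma(\mu)$ are attained, and we do not claim that the ranks in Theorem \ref{thm-regular}(c) are minimal.

The positive results use no selection of bubbling disks and no classification of entire solutions. The counterexamples come from small clusters of standard bubbles, placed at the zeros of an approximate solution of a hypergeometric equation. For a cluster of $q+1$ such zeros and diameter of order $\eta$, the remaining force can be balanced by a coefficient with $\Delta\log h$ of order $\eta^{q-1}$. One can arrange $q\ge2$ exactly when $\mathbf K\ne A_1,A_2$.

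The paper is organized as follows. In Section 2 we estimate the holonomy of a connection and prove Theorem \ref{thm-mass}(a). In Section 3 we prove a quadratic and a cubic Pohozaev identity. Section 4 turns balanced configurations of points into solutions, and Section 5 constructs the configurations. The remaining proofs are in Section 6. Throughout, $\pa=\pa/\pa z$, and $\chi\in C_c^\infty(B_1)$ is a fixed real function equal to $1$ on $B_{1/2}$.

\section{Holonomy and local mass}

Holonomy and monodromy have been used to compute masses in \cite{JLW,LWYZ,LYZ}. Here we apply them directly to the blowup sequence, through a connection that is not flat but has small curvature in $L^1$. In vector form, \eqref{local} reads
$$\Delta u+\sum_jh_je^{u_j}a_j=4\pi\alpha\delta_0 .$$

Let $\mathcal G$ be the compact simply connected Lie group with maximal torus $\exp(\ii V)$ and simple \emph{coroots} $a_j$. Realize it as a group of unitary matrices. Its complexified Lie algebra has generators $E_j,E_j^*$ with
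$$[v,E_j]=v_jE_j,\qquad[v,E_j^*]=-v_jE_j^*,\qquad[E_i,E_j^*]=\delta_{ij}a_j\qquad(v=v^*\in V).$$
We use two standard facts \cite[Chapters IV and V]{BtD}. The elements $e^{2\pi\ii v}$ and $e^{2\pi\ii v'}$ are conjugate in $\mathcal G$ if and only if $v'\in Wv+Q$. The element $e^{2\pi\ii\one}$ is central. With the operator norm,
$$d(g,g')=\min_{\gamma\in\mathcal G}\|g-\gamma g'\gamma^{-1}\|$$
is a distance on the conjugacy classes.

\begin{lem}\label{holonomy}
Let $u$ solve \eqref{local}, and put $\lambda_r=\mu-\frac1{4\pi}\sum_ja_j\int_{B_r}h_je^{u_j}$. For $0<r<1$,
$$d(e^{2\pi\ii\lambda_r},e^{2\pi\ii\mu})\le C(\mathbf K)\sum_j\Big(\int_{B_r}|h_j-1|e^{u_j}+\int_{\pa B_r}e^{u_j/2}\Big).$$
\end{lem}

\begin{proof}
On $B_1\setminus\{0\}$ define the $\operatorname{Lie}(\mathcal G)$-valued form
$$A=L\,dz-L^*d\bar z,\qquad L=\frac12\Big(\pa u+\sum_je^{u_j/2}E_j\Big).$$
Its curvature is $dA+A\wedge A=-(\pb L+\pa L^*+[L,L^*])\,dz\wedge d\bar z$. The terms containing $E_j$ or $E_j^*$ cancel, so
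$$\pb L+\pa L^*+[L,L^*]=\frac14\Big(\Delta u+\sum_je^{u_j}a_j\Big)=\frac14\sum_j(1-h_j)e^{u_j}a_j .$$
Let $H_r=\Phi(2\pi)$, where $\Phi'=\Phi A(\pa_\theta)$ along $\pa B_r$ and $\Phi(0)=I$. By Duhamel's formula and unitarity, the solutions of two such equations differ by at most the $L^1$ distance between their coefficients.

On the annulus $s\le|z|\le r$ choose a gauge in which $A(\pa_r)=0$. This only conjugates $H_s$ and $H_r$. In this gauge the radial derivative of $A(\pa_\theta)$ is the curvature. Hence
\begin{equation}\label{stokes}
d(H_r,H_s)\le C\sum_j\int_{B_r}|h_j-1|e^{u_j}.
\end{equation}
If $u$ is not smooth, we first approximate it in $W^{2,4}$ on the annulus.

In the original gauge, the $\ii V$-component of $A(\pa_\theta)$ is $\frac\ii2r\pa_ru$. By the divergence theorem its integral over the circle is $2\pi\ii(\lambda_r-\one)$. Duhamel's formula gives
$$\|H_r-e^{2\pi\ii(\lambda_r-\one)}\|\le C\sum_j\int_{\pa B_r}e^{u_j/2},$$
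and likewise for $s$. By the Cauchy--Schwarz inequality, each interval $(R/2,R)$ contains a radius $s$ with
\begin{equation}\label{goodradius}
\sum_j\int_{\pa B_s}e^{u_j/2}\le C\Big(\sum_j\int_{B_R\setminus B_{R/2}}e^{u_j}\Big)^{1/2}.
\end{equation}
Let $s\to0$ along such radii. Then $H_s\to e^{2\pi\ii(\mu-\one)}$. Since $e^{2\pi\ii\one}$ is central, \eqref{stokes} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mass}(a)]
Apply Lemma \ref{holonomy} to $u^k$ at a radius in $(R/2,R)$ satisfying \eqref{goodradius}. Let $k\to\infty$ and then $R\to0$. The mass of $B_R\setminus B_{R/2}$ tends to zero, and so does $\sup_{B_R}|h_j^k-1|$. Therefore $d(e^{2\pi\ii\lambda},e^{2\pi\ii\mu})=0$, which means $\lambda\in W\mu+Q$. Finally $\mu=\sum\mu_j\omega_j$, where the fundamental weights satisfy $\omega_j-w\omega_j\in Q$ for $w\in W$. This gives the formula for $\sigma_i$.
\end{proof}

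\section{Two Pohozaev identities}

In this section we assume \eqref{H0} and \eqref{H1}. As in \cite{N2}, we compare the $W$-invariants of the system on two circles, one very close to the source and one enclosing the local mass. With variable coefficients these invariants are not holomorphic. The new point is the estimate of the error for the cubic invariant.

Green's formula and the oscillation bound give
\begin{equation}\label{green}
\pa u^k(z)=\frac\alpha z-\frac1{4\pi}\sum_ja_j\int_{B_1}\frac{h_j^ke^{u_j^k}(y)}{z-y}\,dy+R^k(z),
\end{equation}
where $R^k$ is holomorphic and uniformly bounded on $B_{3/4}$. Choose $r_k\to0$ so slowly that $\int_{B_{cr_k}}h_j^ke^{u_j^k}\to2\pi\sigma_j$ for every $c>0$.

\begin{lem}\label{neck}
In $W^{1,4}_{loc}(\mathbb C\setminus\{0\})$ we have $r_k(\pa u^k)(r_kz)\to(\lambda-\one)/z$. For fixed $k$, we have $s(\pa u^k)(sz)\to(\mu-\one)/z$ in the same sense as $s\to0$.
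\end{lem}

\begin{proof}
The rescaled measures have bounded mass and converge vaguely to $2\pi\sigma_j\delta_0$. So \eqref{green} gives the first convergence in $L^1_{loc}$.

Let $D$ be a disk with $0\notin\bar D$, and put $v=u_i^k(r_kz)+2\log r_k$. Then $-\Delta v\le Ce^v$ and $\int_De^v\to0$. Solve $-\Delta v'=Ce^v$ in $D$ with zero boundary values. By the Brezis--Merle inequality \cite[Theorem 1]{BM}, $e^{v'}$ is eventually bounded in $L^4(D)$. Since $v-v'\le v$ and $v-v'$ is subharmonic, $e^{v-v'}\to0$ locally uniformly in $D$. Thus $e^v\to0$ in $L^4_{loc}$. The interior estimate for $\pb$ now gives convergence in $W^{1,4}_{loc}$. The second statement has the same proof, with zero limiting mass.
\end{proof}

For $0<s<r_k/2$ put $\zeta_m=z^m\big(\chi(z/r_k)-\chi(z/s)\big)$. Note that $\int z^{-1}\pb\chi=-\pi$. Below, limits are taken first as $s\to0$ and then as $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm-mass}(b)]
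This is the usual Pohozaev identity (compare \cite{LWZ}). Extend the inner product bilinearly, and put $T=\frac12\langle\pa u^k,\pa u^k\rangle-\pa\langle\one,\pa u^k\rangle$. The equation gives
$$\pb T=\frac18\sum_j|a_j|^2e^{u_j^k}\pa h_j^k\quad\text{in }B_1\setminus\{0\}.$$
Hence $\int T\,\pb\zeta_1=O(r_k)$. If $\pa u=(\nu-\one)/z$, then $T=(|\nu|^2-|\one|^2)/(2z^2)$. By Lemma \ref{neck}, the same integral therefore tends to $-\frac\pi2(|\lambda|^2-|\mu|^2)$. So $|\lambda|=|\mu|$ and $\sigma\in\Lambda(\mu)$.

Write $\lambda=w(\mu-\gamma)$ with $\gamma\in Q$. Then $2\langle\mu,\gamma\rangle=|\gamma|^2$. Unless $\gamma=0$, this is a nontrivial rational relation among $\mu_1,\dots,\mu_n,1$.
\end{proof}

For $A_2$ we realize $V$ as the plane $x_1+x_2+x_3=0$ in $\mathbb R^3$, with $a_1=(1,-1,0)$, $a_2=(0,1,-1)$ and $\one=(1,0,-1)$. In these coordinates let $\Pi(x)=(x_1-1)(x_2-1)(x_3-1)$.

\begin{prop}\label{cubic}
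If $\mathbf K=A_2$ and $\|h_i^k\|_{C^{1,1}}\le C$, then $\Pi(\lambda)=\Pi(\mu)$.
\end{prop}

\begin{proof}
We omit $k$ and write $r=r_k$, $\zeta=\zeta_2$.

\emph{Step 1: the identity.} Let $\psi$ be the $V$-valued function with $\langle\psi,a_i^\vee\rangle=\log h_i$. Write
$$\pa(u+\psi)=(X,Y,Z),\qquad\pb\pa\psi=(\kappa_X,\kappa_Y,\kappa_Z),\qquad e_i=\tfrac14h_ie^{u_i}.$$
Away from the origin,
\begin{gather*}
\pb X=-e_1+\kappa_X,\qquad\pb Y=e_1-e_2+\kappa_Y,\qquad\pb Z=e_2+\kappa_Z,\\
\pa e_1=(X-Y)e_1,\qquad\pa e_2=(Y-Z)e_2 .
\end{gather*}
Consider the distribution $T_3=XYZ+Z\pa X+\pa(XY+\pa X)$. Since $X,Y,Z\in W^{1,4}_{loc}$, mollification justifies
$$\pb T_3=\big[\pb(XYZ)+\pb Z\,\pa X-\pa Z\,\pb X\big]+\pa\big[Z\pb X+\pb(XY)+\pa\pb X\big].$$
The terms containing $e_1,e_2$ add up to $\pa(Ze_1+Xe_2)$ in the first bracket, and to $-Ze_1-Xe_2$ in the second. They cancel, and
\begin{equation}\label{dT3}
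\begin{aligned}
\pb T_3={}&\kappa_XYZ+\kappa_YXZ+\kappa_ZXY+\kappa_Z\pa X-\kappa_X\pa Z\\
&+\pa(\kappa_XZ+\kappa_XY+\kappa_YX)+\pa^2\kappa_X .
\end{aligned}
\end{equation}
If $(X,Y,Z)=(\nu-\one)/z$, a direct computation gives $T_3=\Pi(\nu)/z^3$. The function $\psi$ does not affect the limits in Lemma \ref{neck}. After moving the outer derivative in $T_3$ onto the test function, we obtain
$$\int T_3\,\pb\zeta\to-\pi\big(\Pi(\lambda)-\Pi(\mu)\big).$$
It remains to show that \eqref{dT3}, tested against $\zeta$, is $O(r^2)$ uniformly in $k$ and $s$.

\emph{Step 2: the error.} By \eqref{green}, each of $X,Y,Z$ has the form $b+\cC m$ on $B_{1/2}$, where
$$\cC m(z)=\int\frac{dm(y)}{z-y}.$$
Here $b$ is bounded in $C^{0,1}$ and the measure $m$ has bounded total variation, uniformly in $k$. For fixed $k$, $m$ has a locally bounded density away from $0$. We have $|\nabla^j\zeta|\le C|z|^{2-j}$ and $\int_{B_r}|\cC m|\le Cr$. So all terms are $O(r^2)$, except possibly those of the form
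$$I_1=\int\zeta\kappa\,\cC m\,\cC m',\qquad I_2=\int\zeta\kappa\,\pa\,\cC m,\qquad\kappa\in\{\kappa_X,\kappa_Y,\kappa_Z\}.$$

Put $\Phi(y)=\int\frac{\zeta\kappa(z)}{z-y}$, the integral being taken over $z$. We can write $\kappa=\pb f$, where $f$ is a component of $\pa\psi-\pa\psi(0)$. Thus $f$ is uniformly Lipschitz and $f(0)=0$. The Cauchy--Pompeiu formula gives
$$\Phi(y)=-\pi\zeta(y)f(y)-\int\frac{(f\,\pb\zeta)(z)}{z-y}.$$
Now $|\nabla(\zeta f)|\le Cr^2$, while $|\nabla(f\pb\zeta)|\le Cr$ with support in $B_r$. Hence $\|\nabla\Phi\|_\infty\le Cr^2$. By Fubini's theorem and partial fractions,
$$I_1=\iint_{y\ne y'}\frac{\Phi(y)-\Phi(y')}{y-y'}\,dm(y)\,dm'(y')+m(\{0\})m'(\{0\})\int\frac{\zeta\kappa}{z^2}=O(r^2).$$
If we mollify $\zeta\kappa$ in $I_2$, the integral becomes $-\int\pa\Phi_\epsilon\,dm$, where $\Phi_\epsilon$ is the mollification of $\Phi$. This is $O(r^2)$. We may let $\epsilon\to0$ because $\pa\,\cC m\in L^2$ near the support of $\zeta$. So $I_2=O(r^2)$ as well.
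\end{proof}

\section{Solutions from balanced configurations}

A \emph{configuration} is a finite family of points $p_l\in\mathbb C$ with colors $c(l)\in\{1,\dots,n\}$. We require $p_l\ne p_m$ whenever $l\ne m$ and $k_{c(l)c(m)}\ne0$. We also require $p_l\neq0$ unless $\alpha=0$. The \emph{charge} of the configuration is $\sum_la_{c(l)}$. The \emph{force} on $p_l$ is
$$F_l=\frac{\alpha_{c(l)}}{p_l}-\sum_{m\ne l}\frac{k_{c(l)c(m)}}{p_l-p_m},$$
where terms with zero numerator are omitted. A real function $\psi=(\psi_1,\dots,\psi_n)$ \emph{balances} the configuration if
$$F_l+\pa\psi_{c(l)}(p_l)=0\quad\text{for all }l.$$
These definitions make sense for every $\alpha\in V$. For $\psi=0$ the balance equations are the Bethe equations of the Gaudin model \cite{MV}.

The next result is a variant of the gluing constructions for the Liouville equation \cite{BP,dPKM}. It needs no nondegeneracy, because we are free to add small harmonic polynomials to $u$.

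\begin{prop}\label{glue}
Let $\alpha_i>-1$. Let $\psi\in C(\bar B_1)$ be smooth near the points of a configuration in $B_1\setminus\{0\}$, and suppose that $\psi$ balances it. For small $\ve>0$, equation \eqref{local} with $h_i=e^{\psi_i}$ has a solution $u^\ve$ such that, as $\ve\to0$,
\begin{gather*}
h_ie^{u_i^\ve}\rightharpoonup4\pi\sum_{c(l)=i}\delta_{p_l},\\
u_i^\ve-2\log\ve\to u_i^*:=2\alpha_i\log|z|-2\sum_lk_{ic(l)}\log|z-p_l| .
\end{gather*}
The second convergence is locally uniform in $\bar B_1\setminus\{0,p_1,p_2,\dots\}$.
\end{prop}

\begin{proof}
\emph{Step 1: a linear problem.} Let $\cN f=\frac1{2\pi}\log|\cdot|*f$ and $U(y)=4(1+|y|^2)^{-2}$. Then $U\,dy$ is the area form of $\mathbb S^2$, and $\cN U=\log(1+|y|^2)$. Let $\|\cdot\|$ be the norm of $\mathcal X=L^{3/2}(U\,dy)$, and put $\cK g=\cN(Ug)$. H\"older's inequality gives
\begin{equation}\label{Kbound}
|\cK g(y)|\le C\|g\|\log(2+|y|).
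\end{equation}
The kernel of $\cK$ is symmetric and lies in $L^p(\mathbb S^2\times\mathbb S^2)$ for all $p<\infty$. So $\cK$ is compact on $\mathcal X$, and the range of $I+2\cK$ is the annihilator of its null space in $L^3(U\,dy)$.

An element $g$ of this null space grows at most logarithmically. It therefore satisfies $\Delta_{\mathbb S^2}g+2g=c\,\delta_\infty$. Testing with $Z_0=\frac{1-|y|^2}{1+|y|^2}$ gives $c=0$. Thus $g$ is a combination of $Z_0$ and $Z_a=y_a/(1+|y|^2)$, $a=1,2$. For $a=0,1,2$ we have $\int UZ_a=0$, so the harmonic function $(I+2\cK)Z_a$ equals the constant $Z_a(\infty)$. Hence the null space is spanned by $Z_1,Z_2$.

The functions $y_1,y_2$ belong to $\mathcal X$, and the matrix $(\int Uy_aZ_b)_{a,b=1,2}$ is invertible. So there is a bounded linear map $\mathcal S:\mathcal X\to\mathcal X\times\mathbb R^2$ such that $(g,b)=\mathcal Se$ satisfies
\begin{equation}\label{linear}
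g+2\cK g=e+b\cdot y .
\end{equation}

\emph{Step 2: a nonlinear map.} Fix small disks $D_l$ centered at $p_l$, with closures in $B_1\setminus\{0\}$. We take the closures disjoint when the centers differ. The function
$$\varphi_l^*=\psi_{c(l)}+u_{c(l)}^*+4\log|z-p_l|$$
is smooth near $\bar D_l$. The balance condition says that $\nabla\varphi_l^*(p_l)=0$. Define $\ve_l>0$ by $4\ve_l^2=\ve^2e^{\varphi_l^*(p_l)}$. For objects with index $l$ we use the variable $y=(z-p_l)/\ve_l$.

Let $\mathcal Z$ be the closed convex set of families $(g_l,b_l,v_j)$, with $g_l\in\mathcal X$, $b_l\in\mathbb R^2$ and $v_j\in L^\infty(B_1)$, such that
$$\|g_l\|+|b_l|\le\ve^{5/4},\qquad\|v_j\|_\infty\le\ve .$$
All estimates below are uniform on $\mathcal Z$. Extend $v_j$ by zero, and put
\begin{gather*}
f_l=1_{D_l}\,\ve_l^{-2}U(y)(1+g_l(y)),\\
R_i=\psi_i+2\alpha_i\log|z|-\sum_lk_{ic(l)}\cN f_l-\sum_jk_{ij}\cN(|z|^{2\alpha_j}v_j).
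\end{gather*}
For any $g\in\mathcal X$, scaling gives
\begin{equation}\label{scaling}
\cN\big(\ve_l^{-2}U(1+g)\big)(z)=\log(\ve_l^2+|z-p_l|^2)+\cK g(y)+\frac{\log\ve_l}{2\pi}\int Ug .
\end{equation}
Take $g=1_{D_l}(1+g_l)-1$, whose norm is $O(\ve^{5/4})$. With \eqref{Kbound} we obtain
\begin{equation}\label{Nf}
\cN f_l=\log(\ve_l^2+|z-p_l|^2)+o(1)\quad\text{uniformly on }\bar B_1 .
\end{equation}
On $D_l$ define
$$\varphi_l=R_{c(l)}+2\cN f_l-\varphi_l^*(p_l)-\frac{\log\ve_l}\pi\int Ug_l .$$
The potentials $\cN f_m$ that remain in $\varphi_l$ are harmonic near $\bar D_l$. Hence $\varphi_l\to\varphi_l^*-\varphi_l^*(p_l)$ in $C^{1,1/2}(\bar D_l)$. In particular $\varphi_l(p_l)$ and $\nabla\varphi_l(p_l)$ tend to zero, and so does $b_l/\ve_l$.

Points of the same color are distinct. Hermite interpolation therefore gives harmonic polynomials $P_i\to0$ of fixed degree, depending linearly on these values, such that
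\begin{equation}\label{jet}
\varphi_l+P_{c(l)}=b_l\cdot y+O(|z-p_l|^{3/2})\quad\text{on }D_l .
\end{equation}
Put $\Omega_j=B_1\setminus\bigcup_{c(l)=j}D_l$ and
$$\Theta_l=\varphi_l+P_{c(l)}-2\cK g_l,\qquad e_l=1_{D_l}e^{\Theta_l}-1+2\cK g_l-b_l\cdot y .$$
We define a map on $\mathcal Z$ by
$$(\hat g_l,\hat b_l)=\mathcal Se_l,\qquad\hat v_j=1_{\Omega_j}\,\ve^2|z|^{-2\alpha_j}e^{R_j+P_j}.$$

\emph{Step 3: the fixed point.} By \eqref{Nf}, and since $k_{ij}\le0$ for $i\ne j$, we have $\|\hat v_j\|_\infty\le C\ve^2$. On $D_l$ we have $|\Theta_l|\le C\ve(1+|y|)\le C$ and
$$e_l=(e^{\Theta_l}-1-\Theta_l)+(\varphi_l+P_{c(l)}-b_l\cdot y).$$
By \eqref{jet}, $|e_l|\le C\ve^{3/2}(1+|y|)^{3/2}$ there. Outside $D_l$ we have $|e_l|\le C\ve|y|$. Therefore
$$\|e_l\|^{3/2}\le C\ve^{9/4}\int_0^{C/\ve}(1+t)^{-3/4}dt+C\ve^{3/2}\int_{1/(C\ve)}^\infty t^{-3/2}dt\le C\ve^2 .$$
So $\|e_l\|\le C\ve^{4/3}$, and the map sends $\mathcal Z$ into itself for small $\ve$.

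For fixed $\ve$ the map is continuous and compact. Indeed, it depends continuously on finitely many bounded affine functionals and on
$$\cK g_l\in\mathcal X\cap C(\bar D_l),\qquad\cN f_l\in C(\bar B_1),\qquad\cN(|z|^{2\alpha_j}v_j)\in C(\bar B_1).$$
These are compact affine functions of the argument. Schauder's theorem gives a fixed point.

At the fixed point, \eqref{linear} reads $1+g_l=1_{D_l}e^{\Theta_l}$. Then \eqref{scaling} with $g=g_l$ shows that $f_l=\ve^2e^{R_{c(l)}+P_{c(l)}}$ on $D_l$. Consequently
$$\ve^2e^{R_j+P_j}=\sum_{c(l)=j}f_l+|z|^{2\alpha_j}v_j\quad\text{in }B_1 .$$
Thus $u_i^\ve=2\log\ve+R_i+P_i-\psi_i$ solves \eqref{local}. The two limits follow from this identity and \eqref{Nf}.
\end{proof}

For $\tau\ge0$, let $C^\tau$ be the usual space, of H\"older type if $\tau\notin\mathbb Z$. Fix $\alpha$. We call a charge $\beta$ \emph{$\tau$-admissible} if there are configurations of charge $\beta$ in $B_{10}\setminus\{0\}$ that are balanced by functions $\psi\in C_c^\infty(B_{10}\setminus\{0\})$ of arbitrarily small $C^\tau$ norm.

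\begin{cor}\label{fixedh}
Let $\tau_1\le\tau_2\le\cdots$. If $\frac12\sum_j\sigma_ja_j$ is $\tau_k$-admissible for all $k$, then $\sigma$ is attained with coefficients in $\bigcap_kC^{\tau_k}(\bar B_1)$.
\end{cor}

\begin{proof}
If $\psi$ balances $(p_l)$, then $\psi(\cdot/d)$ balances $(dp_l)$. We argue inductively. At step $k$, choose $d_k<2^{-k}/20$ such that $B_{20d_k}$ misses all points and supports chosen earlier. Then choose a configuration in $B_{10d_k}\setminus\{0\}$, balanced by some $\psi^k\in C_c^\infty(B_{10d_k}\setminus\{0\})$ whose norms in $C^{\tau_1},\dots,C^{\tau_k}$ are at most $2^{-k}$.

The sum $\psi=\sum_k\psi^k$ lies in every $C^{\tau_k}$ and vanishes at $0$. It equals $\psi^k$ near the $k$th configuration. Put $h_i=e^{\psi_i}$, and apply Proposition \ref{glue} to the $k$th configuration with $\ve$ sufficiently small. Since the configurations shrink to $0$, the resulting sequence has all the required properties.
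\end{proof}

We shall use one simple correction. Suppose that $F_l+\pa\psi_{c(l)}(p_l)=\xi$. For small $r$, this \emph{residual} is removed, without affecting the other points, by adding to $\psi_{c(l)}$ the function
\begin{equation}\label{bump}
-2\chi\Big(\frac{z-p_l}r\Big)\operatorname{Re}\big(\xi(z-p_l)\big),\qquad\text{of $C^\tau$ norm at most }C_\tau|\xi|r^{1-\tau}.
\end{equation}

\section{Two lemmas on configurations}

The first lemma produces a ring of clusters around a source. Fix an index $j$ and a nonempty set $I$ of indices with $k_{ij}=-1$ for $i\in I$. The Dynkin diagram has no cycles, so $k_{ii'}=0$ for distinct $i,i'\in I$. Put
$$q=-\sum_{i\in I}k_{ji},\qquad\gamma=\sum_{i\in I}a_i+(q+1)a_j .$$

\begin{lem}\label{ring}
Let $N\in\mathbb N$ and $\nu\in V$ satisfy
\begin{equation}\label{resonance}
q(\nu_i-N)+(q+1)(\nu_j-N)=0\quad\text{for all }i\in I,
\end{equation}
and take the source $\alpha=\nu-\one$. Let $\mathcal A=\{1/2<|z|<2\}$. For small $\eta>0$ there is a configuration in $\mathcal A$ of charge $N\gamma$, invariant under rotation by $2\pi/N$, and balanced by some $\psi^\eta\in C_c^\infty(\mathcal A)$. As $\eta\to0$, we have $\psi^\eta\to0$ in $C^\tau$ for all $\tau<2$ if $q=1$, and for all $\tau$ if $q\ge2$.
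\end{lem}

\begin{proof}
First let $N=1$. Write $a=\alpha_j$ and $t=z-1$. By \eqref{resonance}, $\alpha_i=-(q+1)a/q$ for $i\in I$. The hypergeometric operator
$$\mathcal Ly=t(1+t)y''-\big(at+q(1+t)\big)y'+(q+1)ay$$
satisfies
$$\mathcal Lt^m=m(m-1-q)t^{m-1}+(m-q-1)(m-a)t^m .$$
In particular $\mathcal Lt^{q+1}=0$. Define $Y=\sum_{m=0}^qc_mt^m$ by
$$c_0=1,\qquad c_{m+1}=-\frac{(m-q-1)(m-a)}{(m+1)(m-q)}\,c_m\quad(0\le m<q).$$
Then $c_1=(q+1)a/q$, and $\mathcal LY=C_0t^q$ with the real constant $C_0=(a-q)c_q$.

Put $y=t^{q+1}-\eta^{q+1}Y(t)$. Its zeros are
$$t_l=\eta e^{2\pi\ii l/(q+1)}(1+O(\eta)),\qquad0\le l\le q.$$
Place a point of color $j$ at each $1+t_l$, and one point of each color $i\in I$ at $1$. The force on the point of color $i$ is
$$\alpha_i+y'(0)/y(0)=\alpha_i+c_1=0.$$
Since $y(t_l)=0$ and $\mathcal Ly=-C_0\eta^{q+1}t^q$, the force on $1+t_l$ is
$$F_l=\frac a{1+t_l}+\frac q{t_l}-\frac{y''(t_l)}{y'(t_l)}=\frac{C_0\eta^{q+1}t_l^{q-1}}{(1+t_l)y'(t_l)} .$$
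We have $y'(t_l)=(q+1)t_l^q(1+O(\eta))$ and $\eta^2/t_l=\bar t_l(1+O(\eta))$. Therefore
$$F_l=\kappa\,\bar t_l+O(\eta^{q+1}),\qquad\kappa=\frac{C_0\eta^{q-1}}{q+1}\in\mathbb R .$$

Let $P$ be the polynomial of degree at most $q+1$ with $P(0)=0$ and $P'(t_l)=\kappa\bar t_l-F_l$. Lagrange's formula gives $|P'(t)|\le C\eta(|t|+\eta)^q$. The configuration is balanced by
$$\psi_j=\chi(t/r)\big(2\operatorname{Re}P(t)-\kappa|t|^2\big),\qquad\psi_m=0\quad(m\ne j),$$
for any $r\in[4\eta,1/4]$. If $q\ge2$, take $r=1/4$. Since $\kappa\to0$, we get $\psi\to0$ in $C^\infty$. If $q=1$, take $r=4\eta$. Then $\|\psi\|_{C^\tau}\le C\eta^{2-\tau}$ for $\tau\le2$.

For general $N$, apply this construction to the source $\nu/N-\one$. Call the resulting points, forces and function $\tilde p_l$, $\tilde F_l$ and $\tilde\psi$. Replace each $\tilde p_l$ by its $N$th roots. If $p^N=\tilde p_l$, the other roots of $\tilde p_l$ contribute $-(N-1)/p$ to the force on $p$. So the total force on $p$ is
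$$\frac{\nu_{c(l)}-1}p-\frac{N-1}p-\sum_{m\ne l}\frac{k_{c(l)c(m)}Np^{N-1}}{\tilde p_l-\tilde p_m}=Np^{N-1}\tilde F_l .$$
Hence $\psi^\eta(z)=\tilde\psi(z^N)$ balances the new configuration.
\end{proof}

The second lemma replaces the source at the center by a cluster of points. Its proof is a local form of the reproduction procedure of Mukhin and Varchenko \cite{MV}.

\begin{lem}\label{center}
Let $N\in\mathbb N$ and $\nu\in W\one$. Assume that
\begin{equation}\label{nonres}
\langle\nu,a^\vee\rangle\notin\{-N,-2N,\dots\}\quad\text{for every positive root }a.
\end{equation}
Let $g_1,\dots,g_n$ be holomorphic functions of $z^N$ near $0$, with $g_i(0)\ne0$. Then there are a disk $D$ centered at $0$, configurations of charge $\one-\nu$ shrinking to $0$, and zero-free holomorphic functions $g_i^m\to g_i$ uniformly on $D$, such that $(\log|g_i^m|^2)_i$ balances the $m$th configuration with $\alpha=0$.
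\end{lem}

\begin{proof}
Call a tuple of meromorphic functions on $D$ \emph{good} if all residues vanish and
$$f_i=\tilde g_i\prod_l(z-p_l)^{-k_{ic(l)}},\qquad i=1,\dots,n,$$
with distinct points $p_l$ and zero-free holomorphic $\tilde g_i$. The poles of $f_i$ are double poles at the points of color $i$. The vanishing of the residues says exactly that $(\log|\tilde g_i|^2)_i$ balances the configuration.

We claim that $f=(z^{\nu_i-1}g_i)_i$ is the limit, locally uniformly in $\bar D\setminus\{0\}$, of good tuples $f^m$ whose points tend to $0$. This implies the lemma. Indeed, the argument principle identifies the charge, and the maximum principle gives $g_i^m\to g_i$.

We use induction on the number of positive roots $a$ with $\langle\nu,a^\vee\rangle<0$. If there are none, then $\nu=\one$ and $f$ itself is good. Otherwise $\nu_i<0$ for some $i$. By \eqref{nonres}, $f_i$ has a primitive $Y$ equal to $z^{\nu_i}$ times a holomorphic function of $z^N$ that does not vanish at $0$. The tuple $\hat f_j=f_jY^{-k_{ji}}$ has the same form as $f$, with $\nu$ replaced by its reflection $\nu-\nu_ia_i$. This reflection removes $\nu_i$ from the list of negative pairings and keeps the others.

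By induction there are good tuples $\hat f^m\to\hat f$. Shrink $D$ so that $Y$ is holomorphic and zero-free on $\bar D\setminus\{0\}$. Note that $\hat f_i=-(1/Y)'$. Since $\hat f_i^m$ has no residues, there are meromorphic functions $Z_m\to1/Y$ with $Z_m'=-\hat f_i^m$. Choose the constants of integration so that $Z_m$ vanishes at no point of the old configuration. The zeros of $Z_m$ are then simple and tend to $0$. Put
$$f_j^m=\hat f_j^mZ_m^{-k_{ji}},$$
so that $f^m\to f$. We check that $f^m$ is good.
\begin{itemize}
\item At an old point of color $i$, $Z_m$ has a simple pole. All $f_j^m$ are regular and nonzero there, so the point disappears.
\item At an old point of color $j\ne i$, $Z_m$ is regular and nonzero. Moreover $Z_m'=0$ there unless $k_{ji}=0$. So the orders are unchanged, and the residue of $f_j^m$ is still zero.
\item The zeros of $Z_m$ are the new points of color $i$. The function $f_i^m=(1/Z_m)'$ has no residues.\qedhere
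\end{itemize}
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-mass}(c)]
Take any configuration in $B_1\setminus\{0\}$ with $\sigma_i/2$ points of color $i$. Using \eqref{bump} with $r\to0$, we see that its charge is $0$-admissible. Apply Corollary \ref{fixedh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weyl}]
(a) For $A_1$, $|\lambda|=|\mu|$ means $\lambda=\pm\mu$. For $A_2$, regard $\lambda$ and $\mu$ as vectors in $\mathbb R^3$. They have the same sum, the same norm and, by Proposition \ref{cubic}, the same value of $\Pi$. So their elementary symmetric functions agree, and they differ by a permutation.

(b), (c) For $A_2$ take $j=2$ and $I=\{1\}$, so that $q=1$. If the diagram has a multiple bond, take its ends $i,j$ with $k_{ij}=-1$, and let $I=\{i\}$. Then $q\in\{2,3\}$. If the diagram is simply laced of rank at least $3$, take a vertex $j$ and let $I$ consist of two of its neighbors. Then $q=2$.

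Put $\alpha_i=2q+1$ for $i\in I$, and let the other $\alpha_m$ be zero. Then \eqref{resonance} holds with $\nu=\mu$ and $N=q+1$. By Lemma \ref{ring} and Corollary \ref{fixedh}, the mass
$$\sigma_i=2(q+1)\quad(i\in I),\qquad\sigma_j=2(q+1)^2,\qquad\sigma_m=0\quad\text{otherwise},$$
is attained with coefficients of the stated regularity. For $i\in I$ it has $\sigma_i=\mu_i$.

On the other hand, every element of $\Gamma(\mu)$ has $\sigma_i=0$ or $\sigma_i\ge2\mu_i$. To see this, let $\lambda=w\mu$ and define $\omega\in V$ by $\langle a_m,\omega\rangle=\delta_{im}$. Since $\omega$ is a dominant coweight, $\omega-w^{-1}\omega=\sum_mn_ma_m^\vee$ with integers $n_m\ge0$. Hence
$$\sigma_i/2=\langle\mu-w\mu,\omega\rangle=\sum_mn_m\mu_m .$$
If $w^{-1}\omega\ne\omega$, then $\langle\omega-w^{-1}\omega,\omega\rangle>0$, so $n_i\ge1$. This proves the assertion. The mass constructed above is therefore not in $\Gamma(\mu)$.
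\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-regular}]
Here vectors are displayed in the standard orthonormal coordinates $e_1,e_2,\dots$ of the root systems \cite{Bou}. The symbol $\nu_i$ still means $\langle\nu,a_i^\vee\rangle$.

(a) By Theorem \ref{thm-mass}, $\lambda\in\one+Q$ and $|\lambda|=|\one|$. The case $A_1$ is clear. Recall that in type $A$ the entries of $\lambda$ add up to zero.

For $A_2,A_4,C_3,D_4$ the entries are integers whose squares add up to $2,10,14,14$ respectively. The nonzero squares can only be $1+1$, $4+4+1+1$ and $9+4+1$. For $A_3,B_2,B_3$ the entries of $2\lambda$ are odd integers whose squares add up to $20,10,35$. These can only be $9+9+1+1$, $9+1$ and $25+9+1$. In every case $\lambda\in W\one$.

For $G_2$, the lattice $Q$ is the ring of Eisenstein integers, and $\one$ is an element of norm $7$. There are exactly $12=|W|$ such elements, so again $\lambda\in W\one$.

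(b), (c) No element of $W\one$ is orthogonal to a root. So it suffices to find an admissible charge $\beta$ such that $\lambda=\one-\beta$ is orthogonal to a root. Both properties pass from a subdiagram to the whole diagram. Every type in (b) contains one of $A_5,B_4,C_4,D_5,F_4$, and every type in (c) contains $A_{11}$.

For (b) we use $q=1$ and $\gamma=a_i+2a_j$, with $a_i=e_1-e_2$ and $a_j=e_2-e_3$. For $F_4$ we take $a_i=e_2-e_3$ and $a_j=e_3-e_4$ instead. Condition \eqref{resonance} reads $\langle\nu,\gamma\rangle=3N$. We make the following choices of $\nu\in W\one$. From now on, vectors of type $A$ are written modulo constant vectors.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&\nu&N&\lambda=\nu-N\gamma\\\hline
A_5&(5,1,0,4,3,2)&2&(3,-1,4,4,3,2)\\
B_4&\frac12(7,5,-3,1)&3&\frac12(1,-1,9,1)\\
C_4&(4,2,-3,1)&4&(0,-2,5,1)\\
D_5&(4,0,-1,3,2)&2&(2,-2,3,3,2)\\
F_4&\frac12(5,11,1,-3)&3&\frac12(5,5,-5,9)
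\end{array}$$
For $A_{11}$ we take $j=6$, $I=\{5,7\}$, $q=2$, $N=5$, and
\begin{align*}
\nu&=(10,8,7,5,11,9,2,0,6,4,3,1),\\
\lambda=\nu-5\gamma&=(10,8,7,5,6,-1,12,5,6,4,3,1).
\end{align*}
Here $(\nu_5,\nu_6,\nu_7)=(2,7,2)$, so \eqref{resonance} holds. The entries of $\nu$ in each residue class modulo $5$ appear in decreasing order, so \eqref{nonres} holds too. In all six cases $\lambda$ is orthogonal to a root.

It remains to prove that $\beta=\one-\nu+N\gamma$ is admissible. Let $\tau=1$ in (b), and let $\tau$ be arbitrary in (c). Fix $\eta$ in Lemma \ref{ring} so that $\|\psi^\eta\|_{C^\tau}$ is as small as desired. Put
$$\mathcal R_i(z)=\prod_l(z-p_l)^{-k_{ic(l)}},$$
where the product runs over the ring. This is a function of $z^N$.

In case (c), apply Lemma \ref{center} with $g_i=\mathcal R_i$. In case (b), apply it with $g_i=1$ and with a large integer in place of $N$, so that \eqref{nonres} holds. We may assume $D=B_d\subset B_{1/2}$. Take $\alpha=0$ and the union of the ring with the $m$th central configuration. Its charge is $\beta$. Put
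$$\psi_i=\psi_i^\eta+\chi(z/d)\log|g_i^m/g_i|^2 .$$
The second term tends to zero in $C^\infty$ as $m\to\infty$.

At a ring point, the force exerted by the central points converges to that of the source $\nu-\one$. So the residual there tends to zero, and \eqref{bump} with fixed $r$ removes it at a cost $o(1)$ in every $C^\tau$.

At a central point $p$ of color $i$, the residual is $(\mathcal R_i'/\mathcal R_i-g_i'/g_i)(p)$. In case (c) it is zero. In case (b) it is $O(|p|^{N-1})=o(1)$, and \eqref{bump} removes it at a cost $o(1)$ in $C^1$.

Since $\alpha=0$, we may translate the configuration and $\psi$ into $B(5,2)\subset B_{10}\setminus\{0\}$. Thus $\beta$ is $\tau$-admissible, and Corollary \ref{fixedh} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-global} and \ref{thm-apriori}]
Let $u^k$ be as in Theorem \ref{thm-global}. Write
$$f_i^k=\frac{\rho_i^kh_ie^{u_i^k}}{\int_Mh_ie^{u_i^k}}=h_ie^{u_i^k+c_i^k},\qquad\tilde u_i^k=\sum_jk_{ij}\,G*f_j^k .$$
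Jensen's inequality gives $c_i^k\le C$. Along a subsequence, $f_i^k\rightharpoonup m_i$, and $u_i^k\to u_i$ in $L^1$ and almost everywhere.

In a conformal coordinate about any point, we absorb the constant terms of \eqref{global} and the conformal factor into the coefficients. This gives a system \eqref{local} with uniformly Lipschitz coefficients satisfying \eqref{H0}. By Theorem \ref{thm-mass}(a), the atoms of $m_i$ outside $S$ lie in $4\pi\mathbb N$. So the set $\mathcal B$ of all atoms is finite.

We have $\tilde u_i^k\le2G*f_i^k+C$. By the Brezis--Merle inequality, $e^{\tilde u_i^k}$ is bounded in $L^p_{loc}(M\setminus\mathcal B)$ for all $p<\infty$. Hence $f_i^k$ is bounded in $L^s_{loc}(M\setminus\mathcal B)$ for some $s>1$, and $\tilde u^k$ is locally bounded in $M\setminus\mathcal B$. It follows that $\mathcal B\ne\emptyset$, and that \eqref{H1} holds on a small disk around each point of $\mathcal B$.

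Fix a point of $\mathcal B$. There the identity $|\lambda|=|\mu|$ can be written as
$$\sum_j\sigma_j|a_j|^2(\lambda_j+\mu_j)=0 .$$
So $\lambda_i<0$ for some $i$. By Green's formula, the average of $u_i$ over the circle of radius $r$ about this point is $(2\lambda_i-2+o(1))\log r$. By Jensen's inequality, $e^{u_i}$ is not integrable. Fatou's lemma now forces $c_i^k\to-\infty$, so $m_i$ is supported in $\mathcal B$.

Thus $\rho_i$ is the sum of the atoms of $m_i$, and Theorem \ref{thm-mass} gives $\rho_i\in\Gamma_i$. For integer sources it gives $\rho_i\in4\pi\mathbb N$. This proves Theorem \ref{thm-global} and, by contradiction, the first part of Theorem \ref{thm-apriori}. For $A_2$ with $C^{1,1}$ coefficients, we use Theorem \ref{thm-weyl}(a) in the last step.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} S. Baraket, F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2. {\em Calc. Var. Partial Differential Equations} 6 (1998), 1--38.

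\bibitem{Bou} N. Bourbaki, {\em Lie Groups and Lie Algebras, Chapters 4--6}. Springer, 2002.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. {\em Comm. Partial Differential Equations} 16 (1991), 1223--1253.

\bibitem{BtD} T. Br\"ocker, T. tom Dieck, {\em Representations of Compact Lie Groups}. Springer, 1985.

\bibitem{dPKM} M. del Pino, M. Kowalczyk, M. Musso, Singular limits in Liouville-type equations. {\em Calc. Var. Partial Differential Equations} 24 (2005), 47--81.

\bibitem{HWZ} Z. Hu, H. Wang, L. Zhang, Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary. arXiv:2612.00743.

\bibitem{JLW} J. Jost, C. S. Lin, G. Wang, Analytic aspects of the Toda system II: bubbling behavior and existence of solutions. {\em Comm. Pure Appl. Math.} 59 (2006), 526--558.

\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang, L. Zhang, Degree counting for singular $SU(3)$ Toda systems. arXiv:2611.40595.

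\bibitem{LS} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two. {\em Indiana Univ. Math. J.} 43 (1994), 1255--1270.

\bibitem{LWYZ} C. S. Lin, J. Wei, W. Yang, L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates. {\em Anal. PDE} 11 (2018), 873--898. arXiv:1609.02772.

\bibitem{LWZ} C. S. Lin, J. Wei, L. Zhang, Classification of blowup limits for $SU(3)$ singular Toda systems. {\em Anal. PDE} 8 (2015), 807--837.

\bibitem{LYZ} C. S. Lin, W. Yang, X. Zhong, A priori estimates of Toda systems, I: the Lie algebras of $A_n$, $B_n$, $C_n$ and $G_2$. {\em J. Differential Geom.} 114 (2020), 337--391.

\bibitem{MV} E. Mukhin, A. Varchenko, Critical points of master functions and flag varieties. {\em Commun. Contemp. Math.} 6 (2004), 111--163.

\bibitem{N1} Z. Nie, Blowup masses of Toda systems corresponding to the Weyl groups. arXiv:2503.12360.

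\bibitem{N2} Z. Nie, Analysis of blowup masses in constant-coefficient Toda systems: W-invariants and Weyl orbits. arXiv:2610.38905.

\bibitem{DF} W. Yang and coauthors, The applications of the algebraic structure on the Toda systems associated with $D_n$ and $F_4$ types. As cited in Y. Shi, C. Wei, B. Xu, arXiv:2609.36897.
\end{thebibliography}
\end{document}
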